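# On the matrix lattice Boussinesq Lagrangian multiform and its completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nijhoff and Zhang found a Lagrangian 2-form in one scalar field for the extended lattice Boussinesq system. Its exterior derivative has a double zero, with the lattice KP equation as one factor. We extend this structure to one $s\times s$ matrix field with two arbitrary matrix couplings, and prove that the resulting family is complete. Every autonomous local 2-form with meromorphic first derivatives that is closed on the lattice KP equation has the same characteristic as a member of the family, whatever its stencil. Planar Lagrangians agree with a member of the family up to null Lagrangians. In the scalar case, the Boussinesq system is therefore the last member of the lattice Gel'fand–Dikii hierarchy with such a Lagrangian. In the matrix case, the family with $s=N-1$ contains the member of rank $N$.

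## 1 Introduction

We study the system of partial difference equations

$$w_i=v-U_iU,\tag{1a}$$
$$Bv_{ij}-wB-UBU_{ij}+AU_{ij}-UA=(P_i-P_j)(U_j-U_i)^{-1}\tag{1b}$$

for fields $U,v,w$ on $\mathbb Z^d$ with values in the complex $s\times s$ matrices. Subscripts on fields denote shifts, so that $U_i=T_iU=U(n+e_i)$ and $U_{ij}=T_iT_jU$. The $P_i$ are scalar lattice parameters and $A,B$ are constant matrices.

For $s=1$ this is the extended lattice Boussinesq (lBSQ) system of Hietarinta [2]. It deforms the member $N=3$ of the lattice Gel'fand–Dikii (lGD) hierarchy [1], and the deformation was carried over to all ranks $N$ in [3]. Noncommutative systems of Boussinesq type were studied through their Lax pairs in [4, 5].

Lagrangian multiforms [6] express the consistency of such systems by one variational principle on all surfaces in the lattice. Lobb and Nijhoff [7] gave a closed 2-form for each lGD system, with a number of fields that grows with $N$. They also noted that for $N=3$ one scalar field suffices, and that closure then needs only the lattice potential KP (lKP) equation [8, 9]. Nijhoff and Zhang [10] obtained the extended lBSQ system from a combination of three scalar Lagrangians, and showed that the exterior derivative has a double zero with lKP as one factor. Double zeros for the Adler–Bobenko–Suris equations are given in [11]. In [10], the growth in the number of fields is named as an obstacle to going beyond $N=3$.

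In this paper we determine all single-field 2-forms of this kind.

* We construct a 2-form in one matrix field which has a double zero for all $A$, $B$ and $P_i$ (Theorem 1). For invertible $B$, its corner equations are equivalent to (1) (Proposition 2). The 2-form of [10] belongs to the case $s=1$.
* Our main result is the converse (Theorem 4). Among autonomous 2-forms closed on lKP, with arbitrary finite stencil and meromorphic first derivatives, there are essentially no others.
* It follows that the obstacle cannot be removed with one scalar field (Corollary 7). It can be removed with one matrix field (Proposition 3).

We use characteristics of conservation laws, as developed for difference equations in [12]. In [13], the known characteristics of the bilinear lattice KP equation were used to define a dual equation. The idea of testing an invariant on resonant waves is due to Zakharov and Schulman [14]. The spaces of wave functions in Proposition 3 follow the Grassmannian approach [15].

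## 2 The matrix lattice Boussinesq Lagrangians

Let $d\ge3$, fix distinct complex numbers $p_1,\dots,p_d$, and identify scalars with multiples of the unit matrix. For an $s\times s$ matrix field $u$, put

$$U=u-\sum_i n_ip_i,\qquad \Gamma_{ij}=p_i-p_j+u_j-u_i=U_j-U_i .$$

We assume throughout that the $\Gamma_{ij}$ are invertible, as they are near $u=0$. Define

$$K^{(2)}_{ij}=\Gamma_{ij}u-(p_i-p_j)u_{ij},$$
$$K^{(3)}_{ij}=u_{ij}\Gamma_{ij}u+(p_i+p_j)(u_{ij}\Gamma_{ij}-\Gamma_{ij}u)+u_{ij}(p_ju_i-p_iu_j)-p_ip_j(u_j-u_i),$$

and

$$\mathcal L^{A,B,P}_{ij}=(P_i-P_j)\ln\det\frac{\Gamma_{ij}}{p_i-p_j}+\operatorname{tr}\big(AK^{(2)}_{ij}+BK^{(3)}_{ij}\big).\tag{2}$$

Up to an additive constant, the Lagrangian of [10] is the case

$$s=1,\qquad A=\alpha_2,\qquad B=\alpha_3,\qquad P_i=\alpha_1p_i-\alpha_2p_i^2+\alpha_3p_i^3 .\tag{3}$$

The conventional Euler–Lagrange (EL) expression $\mathcal E(\mathcal L_{ij})$ of a Lagrangian is defined by $\delta\sum\mathcal L_{ij}=\sum\operatorname{tr}(\mathcal E\,\delta u)$, with sums over the $(i,j)$-plane. A Lagrangian is *null* if $\mathcal E$ vanishes identically. For (2), $\mathcal E$ involves at most nine lattice points.

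A 2-form is a family $\mathcal L_{ij}=-\mathcal L_{ji}$. Its exterior derivative in the directions $1,2,3$ is

$$\square\mathcal L=(T_1-1)\mathcal L_{23}+(T_2-1)\mathcal L_{31}+(T_3-1)\mathcal L_{12}.$$

The *corner equations* are $\delta\square\mathcal L=0$, imposed on every cube and for every triple of directions.

## 3 The matrix lattice Boussinesq Lagrangian multiform structure

An unlabelled $\sum$ now denotes a sum over the cyclic permutations of $(1,2,3)$. Put

$$a_1=\Gamma_{23},\quad a_2=\Gamma_{31},\quad a_3=\Gamma_{12},\quad b_i=T_ia_i,\quad \sigma=p_1+p_2+p_3 ,$$

so that $\sum a_3=\sum b_3=0$. The lKP equation is $E=0$, where

$$\begin{aligned}E&=\sum\big[(p_1-p_2)(u_{12}+u_3)+u_{12}(u_2-u_1)\big]\\&=\sum(u_{12}+p_3)a_3=\sum b_3(u_3-p_3)=b_2a_3-b_3a_2 .\end{aligned}\tag{4}$$

The last expression is therefore cyclically invariant. Also $E=\sum U_{12}a_3=\sum b_3U_3$, and

$$\delta E=\sum(\delta u_{12}\,a_3+b_3\,\delta u_3).\tag{5}$$

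Let $C_1=(b_2a_3)^{-1}$, and define $C_2,C_3$ cyclically. When $E=0$,

$$C_ib_j=a_k^{-1},\qquad a_jC_i=b_k^{-1}\quad(\{i,j,k\}=\{1,2,3\}),\qquad C_1+C_2+C_3=0 .\tag{6}$$

The last identity follows from $C_1b_1=-C_1(b_2+b_3)=-(C_2+C_3)b_1$. Finally, put

$$Q^{A,B,P}=A+B(u_{123}-\sigma)-uB-\sum P_1C_1=A+BU_{123}-UB-\sum P_1C_1 .\tag{7}$$

### The double zero

**Theorem 1.** *Write $Q=Q^{A,B,P}$. For every field $u$,*

$$\square\mathcal L^{A,B,P}=\operatorname{tr}(QE)+\sum P_1\big[\ln\det(1-C_1E)+\operatorname{tr}(C_1E)\big].\tag{8}$$

*Here the logarithms are principal near $u=0$; elsewhere the identity holds up to a locally constant term. Hence $\square\mathcal L^{A,B,P}$ has a double zero on $E=Q=0$. On solutions of lKP, the corner equations are equivalent to $Q=0$. If $B$ is invertible, they are equivalent to $E=Q=0$ without any further assumption.*

*Proof.* Put $\xi=\sum p_3a_3$ and $\eta=\sum p_3b_3=-\sum(p_1-p_2)u_{12}$. By (4), $\sum u_{12}a_3=E-\xi$ and $\sum b_3u_3=E+\eta$. Thus

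$$\square K^{(2)}=E+\eta+\sum(p_1-p_2)u_{12}=E .$$

Let $R=\sum[u_{12}(p_1u_2-p_2u_1)-p_3(p_1-p_2)(u_{12}+u_3)]$. Comparing the coefficients of the linear terms, of $u_{12}u_1$ and of $u_{12}u_2$ gives

$$\sum(p_1+p_2)(b_3u_3+u_{12}a_3)=\sigma E+R .$$

The parts of $K^{(3)}$ therefore contribute

$$\begin{aligned}\square\,[u_{12}\Gamma_{12}u]&=u_{123}(E+\eta)-(E-\xi)u,\\ \square\,[(p_1+p_2)(u_{12}\Gamma_{12}-\Gamma_{12}u)]&=-u_{123}\eta-\xi u-\sigma E-R,\\ \square\,[u_{12}(p_2u_1-p_1u_2)-p_1p_2(u_2-u_1)]&=R .\end{aligned}$$

Their sum is $\square K^{(3)}=(u_{123}-\sigma)E-Eu$. In the logarithmic terms, the coefficient of $P_1$ is $\ln\det(C_1b_3a_2)=\ln\det(1-C_1E)$. This proves (8).

The bracket in (8) is $O(E^2)$, so on $E=0$ we have $\delta\square\mathcal L=\operatorname{tr}(Q\,\delta E)$. By (5), $\delta E$ takes all matrix values, and this variation vanishes exactly when $Q=0$. Finally, the corner equation at the vertex $u$ is $BE=0$. ∎

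### The three-component system

**Proposition 2.** *Let $B$ be invertible. A field $U$ on $\mathbb Z^d$ solves the corner equations of (2) if and only if there are fields $v,w$ satisfying (1). The system (1) is consistent around the cube.*

*Proof.* Equation (1a) implies

$$v_j-v_i=U_{ij}\Gamma_{ij},\qquad w_j-w_i=-\Gamma_{ij}U,\tag{9}$$

and hence $E=\sum(v_2-v_1)=0$. Let $H_{ij}=H_{ji}$ be the left side of (1b) minus its right side. From (9) and (6),

$$H_{13}-H_{12}=(BU_{123}-UB+A)b_1+(P_1-P_2)a_3^{-1}+(P_1-P_3)a_2^{-1}=Qb_1,\tag{10}$$
$$T_2H_{13}-T_3H_{12}=a_1(BU_{123}-UB+A)+(P_1-P_2)b_3^{-1}+(P_1-P_3)b_2^{-1}=a_1Q .\tag{11}$$

So (1) implies $E=Q=0$.

Conversely, suppose that $E=Q=0$. Each level set of $t=\sum_in_i$ is a root lattice, whose cycles are generated by the triangles $(U_i,U_j,U_k)$ and $(U_{ij},U_{ik},U_{jk})$. The increments of $v$ prescribed in (9) sum to $\pm E$ on the first kind of triangle and to zero on the second. Thus $v$ exists, and (1a) then defines $w$ unambiguously.

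By (10) and (11), $H_{ij}=H(t)$ depends on $t$ alone. Adding $c(t)$ to $v$ and $c(t-1)$ to $w$ preserves (1a) and adds $Bc(t+2)-c(t-1)B$ to $H$. Since $B$ is invertible, $c$ can be chosen recursively so that $H=0$.

For consistency, prescribe generic values of $U,v,w$ at the origin and of $U_i,v_i$ at its three neighbours. Then (1) determines $w_i,U_{ij},w_{ij},v_{ij}$, and $E=0$. The remaining faces give three values of $U_{123}$. By (10) and its cyclic images, each of them solves $Q=0$, so they coincide. The three values $w_{123}=v_{ij}-U_{123}U_{ij}$ then coincide by (9), and those of $v_{123}$ by (11). ∎

### The lattice Gel'fand–Dikii hierarchy

The lGD system of rank $N$, extended or not, has $N\times N$ Lax matrices $M_i(n)$ of the following form [1, 3, 7]. Each is the sum of three parts: ones on the superdiagonal, the spectral parameter $\lambda$ in the lower left corner, and a lower triangular matrix independent of $\lambda$. They satisfy

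$$\det M_i=\pm(\lambda-P_i),\qquad (T_jM_i)M_j=(T_iM_j)M_i .$$

The upper left entry of $M_i$ is $p_i-T_i\mathsf u$, where $\mathsf u$ is the scalar lGD field. By a solution of rank $N$ we mean any such family, with distinct $P_i$.

Let $s=N-1\geq1$. Let $J_+$ be the $s\times s$ matrix with ones on the superdiagonal, and $J_-$ the one with a single $1$ in the lower left corner.

**Proposition 3.** *Every solution of rank $N$ yields an $s\times s$ field $U$ with $E=0$ and*

$$(J_++UJ_--J_-U_{ij})\,\Gamma_{ij}=P_i-P_j .\tag{12}$$

*It solves the corner equations of (2) with $A=-J_-$ and $B=0$. Up to a function of $t=\sum_in_i$, the upper right entry of $U(-n)$ equals $\sum_in_ip_i-\mathsf u(n)$.*

*Proof.* Put $\lambda=k^N$ and solve $T_i\varphi=M_i\varphi$ with $\varphi(0)=(1,k,\dots,k^{N-1})^T$. After conjugation by $\operatorname{diag}(k^a)$, each $M_i$ is $k$ times a cyclic permutation matrix, plus $O(1)$. The components of $\varphi$ are therefore $\varphi^{(a)}=k^{t+a}(1+O(1/k))$, for $0\le a<N$.

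Let $V_n$ be their span over $\mathbb C[\lambda]$. The matrix $M_i$ and its adjugate give $(\lambda-P_i)V_n\subset V_{n+e_i}\subset V_n$. Hence the spaces

$$W_n=\prod_i(\lambda-P_i)^{n_i}\,V_{-n}$$

satisfy $(\lambda-P_i)W_n\subset W_{n+e_i}\subset W_n$. The degrees in $k$ of the nonzero elements of $W_n$ are exactly the integers $\ge st$.

Put $z=k^s$ and $\mathbf e=(1,k,\dots,k^{s-1})^T$. Every column of Laurent series in $1/k$ is uniquely a matrix Laurent series in $1/z$ applied to $\mathbf e$. By elimination, there is a unique column of elements of $W_n$ of the form

$$\Psi=z^t\big(1+Uz^{-1}+O(z^{-2})\big)\mathbf e .$$

This defines $U$. Since $\lambda\mathbf e=(z^2J_-+zJ_+)\mathbf e$, we obtain

$$\Psi_j-\Psi_i=\Gamma_{ij}\Psi,\qquad(\lambda-P_i)\Psi=J_-\Psi_{ij}+(J_++UJ_--J_-U_{ij})\Psi_i .$$

Indeed, the difference of the two sides lies in $W_n$ in the first case and in $W_{n+e_i}$ in the second, and in both cases its degree is too small for it to be nonzero.

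The first relation gives $\sum b_3\Psi_3=0$, whose coefficient of $z^t$ is $E$. Antisymmetrising the second relation in $i,j$ gives (12). Thus $H_{ij}=-J_+$ for $A=-J_-$ and $B=0$. When $B=0$, identity (10) needs only $E=0$, and it gives $Q=0$. Theorem 1 now applies.

Finally, write $\varphi^{(0)}=k^t(1+c(n)/k+\cdots)$. The first entry of $\Psi(n)$ is $\prod_i(\lambda-P_i)^{n_i}\varphi^{(0)}(-n)$, so the upper right entry of $U(n)$ is $c(-n)$. The first rows of the Lax matrices give $c_i-c_j=p_i-p_j+\mathsf u_j-\mathsf u_i$, which is the last assertion. ∎

## 4 Completeness of the Lagrangian multiform structure

We first work on $\mathbb Z^3$, and write $E_x=T^xE$. Put $h(n)=n_1+n_2-n_3$, and call $u(n)$ a *free value* if $h(n)\in\{0,1,2\}$.

The expression $E_x$ involves the levels from $h(x)-1$ to $h(x)+2$. It involves just one point on each extreme level, and by (5) it can be solved for the value at either point. Solve upwards when $h(x)\ge1$ and downwards when $h(x)\le0$. This shows that the free values and the $E_x$ are coordinates near $u=0$, and that each $u(n)$ depends on finitely many of them.

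The shifts therefore act on the field $\mathcal K$ of meromorphic germs at $0$ in finitely many entries of free values. We write $\approx$ for equality in $\mathcal K$, that is, on solutions of lKP.

A 2-form is *admissible* if the following hold.

* Each component is a function, possibly multivalued, of finitely many $u(n)$, with no explicit dependence on $n$.
* Its first derivatives are meromorphic germs at $u=0$ in these values, with denominators $\not\approx0$.

This includes all functions holomorphic at $0$. It also includes rational functions and linear combinations of their logarithms, even if they are singular at $u=0$, provided they are not singular on all of lKP.

The 2-form is *closed on lKP* if $\square\mathcal L$ is locally constant on solutions. In the coordinates above, this means

$$\delta\square\mathcal L\approx\sum_x\operatorname{tr}(\Lambda_x\,\delta E_x),\tag{13}$$

with unique matrices $\Lambda_x$ over $\mathcal K$, finitely many of them nonzero. Its *characteristic* is

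$$Q=\sum_xT^{-x}\Lambda_x .$$

Exact forms, and forms vanishing on lKP, have characteristic zero. By (8), the characteristic of (2) is $Q^{A,B,P}$.

A 2-form on $\mathbb Z^d$ is *planar* if each $\mathcal L_{ij}$ involves only values in the $(i,j)$-plane through the origin. It is called admissible, or closed on lKP, if it is so for every triple of directions.

**Theorem 4.** *Let $s\ge1$.*

*(i) The characteristic of any admissible 2-form on $\mathbb Z^3$ that is closed on lKP is $Q^{A,B,P}$ for some $A,B,P_1,P_2,P_3$. These are unique up to a common shift of the $P_i$, so the characteristics form a space of dimension $2s^2+2$. On lKP, the corner equations of the 2-form imply $Q^{A,B,P}=0$.*

*(ii) For any admissible planar 2-form on $\mathbb Z^d$ that is closed on lKP, there are $A,B,P_1,\dots,P_d$ such that every $\mathcal L_{ij}-\mathcal L^{A,B,P}_{ij}$ is a null Lagrangian.*

### The adjoint equation and its symbols

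Sum (13) over all translations and take the coefficient of $\delta u(0)$. The left side telescopes to zero, and (5) gives

$$(\mathcal T_++\mathcal T_-)Q\approx0,\tag{14}$$

where

$$\begin{aligned}\mathcal T_+f&=T_1^{-1}T_2^{-1}(a_3f)+T_1^{-1}(fb_1)+T_2^{-1}(fb_2),\\ \mathcal T_-f&=T_3^{-1}(fb_3)+T_2^{-1}T_3^{-1}(a_1f)+T_3^{-1}T_1^{-1}(a_2f).\end{aligned}$$

These two operators collect the cubes above and below the plane $n_3=0$, respectively.

A plane wave $X\omega^n=X\omega_1^{n_1}\omega_2^{n_2}\omega_3^{n_3}$, with $X$ a constant matrix, solves the linearisation of lKP at $u=0$ when

$$\chi(\omega):=\sum(p_1-p_2)(\omega_1\omega_2+\omega_3)=\sum(p_1-p_2)(\omega_1-1)(\omega_2-1)=0 .$$

This quadratic form is nondegenerate, so $\chi$ is irreducible. A dense subset of the surface $\chi=0$ is parametrised by

$$\omega_i(k,l)=\frac{p_i-k}{p_i-l},\qquad\text{for which}\quad\omega_2-\omega_1=\frac{(l-k)(p_1-p_2)}{(p_1-l)(p_2-l)} .\tag{15}$$

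A nonzero multiple of $\chi$ spans at least four levels of $h$ and at least two levels of $n_3$. Hence the functions $\omega(k,l)^n$ are linearly independent when $n$ ranges over the free points. The same holds when $n$ ranges over a coordinate plane.

Let $F$ be a homogeneous polynomial of degree $j\ge1$ in the free values, or in the values on a coordinate plane. Its *symbol* $\widehat F$ is the coefficient of $\varepsilon_1\cdots\varepsilon_j$ in $F$, evaluated at

$$u(n)=\sum_{a=1}^j\varepsilon_aX_a\,\omega(k_a,l_a)^n .$$

By polarisation and the independence just noted, $F\ne0$ implies $\widehat F\ne0$.

Let $T_0^y$ be the shift on solutions of the linearised equation. It is an invertible linear substitution of the free values. It multiplies $\widehat F$ by $\Omega^y$, where $\Omega=\prod_a\omega(k_a,l_a)$, the product being componentwise.

At $u=0$, the operators $\mathcal T_\pm$ become Laurent polynomials $\mu_\pm(T)$, with $\mu_+(\omega)+\mu_-(\omega)=\chi(\omega^{-1})$. On the surface (15),

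$$\mu_+=-\mu_-=\frac{(l-k)(p_2-p_1)(p_3-l)}{(p_1-k)(p_2-k)} .\tag{16}$$

**Lemma 5.** *Let $\mathcal T$ be $\mathcal T_+$, $\mathcal T_-$ or $\mathcal T_++\mathcal T_-$, and let $f\not\approx0$ be a matrix over $\mathcal K$ with $\mathcal Tf\approx0$. Then $f$ is a formal power series in the free values. Its lowest term has degree $0$ in the first two cases, and degree at most $1$ in the third.*

*Proof.* Scaling the free values gives an expansion $f=\sum_{j\ge j_0}f^{[j]}$ in homogeneous rational functions. Let $\mu(T)$ be the value of $\mathcal T$ at $u=0$. The part of $\mathcal Tf$ of degree $j$ is $\mu(T_0)f^{[j]}$, plus terms that are polynomial if all earlier $f^{[i]}$ are. Arguing by induction, we may assume that $\mu(T_0)f^{[j]}$ is a polynomial.

Suppose that an irreducible polynomial $F$ divides the reduced denominator of an entry of $f^{[j]}$. Then $F$ is homogeneous. Its shifts $T_0^yF$ are pairwise non-proportional, because $\Omega^y$ is nonconstant for $y\ne0$. In lexicographic order, take the largest $y$ for which $T_0^yF$ divides that denominator, and the largest exponent $\gamma$ occurring in $\mu$. Exactly one term of $\mu(T_0)f^{[j]}$ then has a pole along $T_0^{y+\gamma}F=0$, a contradiction. So every $f^{[j]}$ is a polynomial.

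If the lowest term has degree $j\ge1$, its symbol is annihilated by $\mu(\Omega)$, so $\mu(\Omega)$ vanishes identically. For $\mu_\pm$ this contradicts (16), on giving all waves but one the value $\omega=(1,1,1)$. In the third case, suppose $j\ge2$. Give two waves the values $(z,1,1)$ and $(1,z',1)$, which lie on $\chi=0$, and give the others the value $(1,1,1)$. Then

$$\chi(\Omega^{-1})=(p_1-p_2)(z^{-1}-1)(z'^{-1}-1),$$

which is not identically zero. ∎

### Proof of Theorem 4(i)

By Lemma 5, $Q$ is a formal power series. Constant matrices solve (14), so we may first assume $Q(0)=0$. Write the symbol of $Q^{[1]}$ as $D(\omega)X$. Here $D$ is a Laurent polynomial in $\omega$ whose coefficients are linear maps on matrices.

*Step 1: two waves.* Let $\omega=\omega(k,l)$, $\omega'=\omega(k',l')$ and $\Omega=\omega\omega'$. Put

$$\Pi(z)=\prod_{i=1}^3(p_i-z),\qquad S(\omega,\omega')=\sum\omega_1\omega_2(\omega_2'-\omega_1')=\sum\Omega_3(\omega_2-\omega_1).$$

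Let $V=(p_1-p_2)(p_3-p_1)(p_3-p_2)$. The expression $\sum(p_1-p_2)\phi(p_3)$ is $V$ times the second divided difference of $\phi$. It vanishes for linear $\phi$ and equals $V/\Pi(z)$ for $\phi(p)=1/(p-z)$. Using (15) and $\phi(p)=(p-k)(p-k')/(p-l')$, we find

$$S(\omega,\omega')=\frac{V\,(l-k)(l'-k)(l'-k')}{\Pi(l)\,\Pi(l')} .\tag{17}$$

With $\varepsilon^2=\varepsilon'^2=0$, the field

$$u=\varepsilon X\omega^n+\varepsilon'Y\omega'^n+\varepsilon\varepsilon'Z\,\Omega^n$$

solves lKP provided that

$$\chi(\Omega)Z=-S(\omega,\omega')XY-S(\omega',\omega)YX .$$

For generic parameters $\chi(\Omega)\ne0$, as in the proof of Lemma 5, so such a $Z$ exists.

After applying $T_1T_2T_3$, equation (14) reads $\sum[T_3(a_3Q)+T_1T_2(Qb_3)]\approx0$. Evaluate it on this solution, take the coefficient of $\varepsilon\varepsilon'$, and eliminate $\chi(\Omega)Z$. The result is

$$\chi(\Omega)\,\widehat{Q^{[2]}}+S(\omega,\omega')\Big[X\cdot D(\omega')Y+\frac{\Pi(k')}{\Pi(l')}\,D(\omega)X\cdot Y-D(\Omega)(XY)\Big]+(\cdots)=0,\tag{18}$$

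where $(\cdots)$ is the preceding term with the two waves interchanged.

Because $Q$ involves finitely many lattice points, $\widehat{Q^{[2]}}$ is a Laurent polynomial in $\omega,\omega'$. Every term of (18) is therefore regular at the resonance $k'=l$. There $\Omega=\omega(k,l')$, so $\chi(\Omega)=0$. By (17), $S(\omega',\omega)=0$ there as well, whereas $S(\omega,\omega')$ is generically nonzero. Hence the bracket in (18) vanishes.

In terms of $\mathcal D(k,l)=\Pi(l)D(\omega(k,l))$, this says

$$\mathcal D(k,m)(XY)=\mathcal D(k,l)(X)\,Y+X\,\mathcal D(l,m)(Y).\tag{19}$$

By continuity, (19) holds for all $k,l,m$ different from the $p_i$.

*Step 2: solution of (19).* Fix $k_0\notin\{p_1,p_2,p_3\}$. The map $\mathcal D(k_0,k_0)$ is a derivation of the matrix algebra, so it has the form $X\mapsto XG_0-G_0X$. Put $\theta(k)=\mathcal D(k,k_0)(1)$. Three special cases of (19) are

$$\begin{aligned}\mathcal D(k,l)(X)&=\theta(k)X+\mathcal D(k_0,l)(X),\\ \mathcal D(k_0,l)(X)&=\mathcal D(k_0,k_0)(X)+X\,\mathcal D(k_0,l)(1),\\ 0&=\mathcal D(k_0,l)(1)+\theta(l).\end{aligned}$$

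With $G=G_0-\theta$, they combine to give

$$D(\omega(k,l))X=\frac{XG(l)-G(k)X}{\Pi(l)} .\tag{20}$$

The matrix function $G$ is rational, with poles at most at the $p_i$ and at infinity.

*Step 3: locality.* Take $k=p_1+2\tau$ and $l=p_1+\tau$, and let $\tau\to0$. Then $\omega\to(2,1,1)$, so $D(\omega)$ stays bounded and

$$XG(p_1+\tau)-G(p_1+2\tau)X=O(\tau).$$

Taking $X=1$ shows that $G$ has no pole at $p_1$. Taking $X$ arbitrary then shows that $G(p_1)$ is a scalar $P_1$. The same holds at $p_2$ and $p_3$.

Next take $k=2\tau$ and $l=\tau$, and let $\tau\to\infty$. Then $\omega\to(2,2,2)$, so $G(\tau)-G(2\tau)=O(\tau^3)$. Thus $G$ is a polynomial of degree at most three. For some matrix $B$, therefore,

$$G(k)=(k-p_1)(k-p_2)(k-p_3)\,B+\sum P_1\frac{(k-p_2)(k-p_3)}{(p_1-p_2)(p_1-p_3)} .\tag{21}$$

*Step 4: comparison.* On $u=\varepsilon X\omega^n$, at the origin, (15) gives

$$-C_1=\frac1{(p_1-p_2)(p_1-p_3)}\Big(1+\varepsilon\,\frac{(l-k)(k+l-p_2-p_3)}{\Pi(l)}X\Big).$$

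The symbol of $Bu_{123}-uB$ is $(\Pi(k)BX-\Pi(l)XB)/\Pi(l)$. So the linear part of $Q^{A,B,P}$ has exactly the symbol (20), with $G$ given by (21).

Choose $A$ so that $Q^{A,B,P}(0)$ equals the constant term of the original $Q$. Then $Q-Q^{A,B,P}$ solves (14) and has no constant or linear term. It vanishes by Lemma 5.

If $Q^{A,B,P}\approx0$, then (20) forces $G$ to be a constant scalar. Hence $B=0$ and $P_1=P_2=P_3$, and then $A=0$ by (6). Conversely, by (6) a common shift of the $P_i$ has no effect. This proves uniqueness.

Finally, $\Lambda_x$ is the derivative of $\square\mathcal L$ with respect to the coordinate $E_x$. It is therefore a combination of the corner expressions $\partial\square\mathcal L/\partial u(n)$ with holomorphic coefficients. So on lKP the corner equations imply $Q=0$. ∎

### Proof of Theorem 4(ii)

**Lemma 6.** *The kernels of $\mathcal T_+$ and of $\mathcal T_-$ on matrices over $\mathcal K$ are both $\mathbb C\,C_3$.*

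*Proof.* By (6),

$$a_3C_3\approx-b_1^{-1}-b_2^{-1},\qquad C_3b_1\approx a_2^{-1},\qquad C_3b_2\approx a_1^{-1}.$$

Hence $\mathcal T_+C_3\approx0$. Since $C_3$ is a characteristic, (14) gives $\mathcal T_-C_3\approx0$ too.

Let $f$ be in either kernel. It is a power series by Lemma 5. Put $\nu(n)=(p_2-p_3)n_1+(p_1-p_3)n_2$, and evaluate $f$ on the solution $u=\varepsilon\nu(n)Y$, with $\varepsilon^2=0$. This gives

$$T^nf=f(0)+\varepsilon(\nu(n)F'+F'')$$

with constant matrices $F',F''$. Both $\mu_\pm(T)$ annihilate $1$ and $\nu$. On this solution $a_i=b_i$ is constant, and $a_3=(p_1-p_2)(1+\varepsilon Y)$. Therefore

$$\mathcal T_\pm f=\pm\varepsilon(p_1-p_2)\,[Y,f(0)] .$$

Since $Y$ is arbitrary, $f(0)$ is a scalar. Subtract the multiple of $C_3$ with the same constant term. The difference vanishes by Lemma 5. ∎

Now let $\mathcal L$ be planar, and put $Q^{(m)}=\sum_{x_3=m}T^{-x}\Lambda_x$. Sum (13) over the translations with $y_3=0$. The terms containing $\mathcal L_{23}$ and $\mathcal L_{31}$ telescope. The coefficient of $\delta u(me_3)$, shifted back by $T_3^{-m}$, gives

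$$\mathcal T_+Q^{(m)}+\mathcal T_-Q^{(m-1)}\approx(\delta_{m,1}-\delta_{m,0})\,\mathcal E(\mathcal L_{12}).$$

Only finitely many $Q^{(m)}$ are nonzero. By Lemma 6, descending induction puts $Q^{(m)}$ in the common kernel for $m\ge1$, and ascending induction does so for $m\le-1$. The equation for $m=0$ then gives

$$\mathcal E(\mathcal L_{12})\approx-\mathcal T_+Q .\tag{22}$$

Apply this to $\mathcal L-\mathcal L^{A,B,P}$, with the parameters from part (i). Its EL expression vanishes on lKP and involves only values in one plane. It therefore vanishes identically: otherwise the lowest term of its numerator would have a nonzero symbol. The same argument applies to the other two planes.

It remains to match the parameters of different triples. If $\mathcal L_{12}^{A,B,P}$ is null, then (22) and Lemma 6 give $Q^{A,B,P}\in\mathbb C\,C_3$. By uniqueness, $A=B=0$ and $P_1=P_2$. Hence triples sharing a pair $i,j$ have the same $A$, $B$ and $P_i-P_j$. Any two triples are joined by a chain of such overlaps, so $A$ and $B$ are common to all triples. The differences $P_i-P_j$ sum to zero around each triple, so they come from numbers $P_1,\dots,P_d$. ∎

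### The scalar case

The extended lGD system of rank $N$ is attached to a polynomial $g$ of degree $N$. For generic $k\ne l$ with $g(k)=g(l)$, the direct linearisation of [3] gives one-soliton solutions

$$u=c\,\omega(k,l)^n+O(c^2),$$

with $c$ arbitrary; our $k,l$ have the opposite sign to those in [3]. Like all lGD solutions, they satisfy lKP.

**Corollary 7.** *Let $s=1$, and let $\mathcal L$ be admissible and closed on lKP.*

*(a) If $\mathcal L$ is planar and holomorphic at $0$, and $u=0$ solves its corner equations, then up to null Lagrangians $\mathcal L$ is the Nijhoff–Zhang 2-form (3).*

*(b) Let $N\ge4$. If the characteristic of $\mathcal L$ vanishes on the one-soliton solutions of a system of rank $N$, then it is zero. If $\mathcal L$ is planar and these solutions satisfy the EL equation of $\mathcal L_{12}$, then $\mathcal L_{12}$ is null.*

*Proof.* (a) For each triple,

$$0=Q(0)=A-\sigma B+P[p_1,p_2,p_3],$$

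where the last term is the second divided difference. So all second divided differences of $P_i+Ap_i^2-Bp_i^3$ vanish. This is (3), up to a common shift of the $P_i$.

(b) The terms of order $c^0$ and $c^1$ give $Q(0)=0$, and $G(k)=G(l)$ whenever $g(k)=g(l)$. The polynomial $G$ has degree at most three and takes one value at $N\ge4$ distinct points, so it is constant. Hence $Q\approx0$ by Lemma 5.

In the planar case, first subtract a multiple of $C_3$ to make $Q(0)=0$. This does not change (22). The term of order $c$ in the EL equation is then a nonzero multiple of $\mu_+\cdot(G(l)-G(k))$. By (16), the same argument gives $Q\approx0$, and so $\mathcal E(\mathcal L_{12})=0$. ∎

## 5 Discussion

Theorem 4 explains why the scalar Lagrangians of [10] stop at $N=3$. Resonance of plane waves forces the linear part of a characteristic to come from a dispersion function $G$, and locality in $u$ forces $G$ to be at most cubic. A larger stencil does not raise this bound. A larger matrix does raise the rank, as Proposition 3 shows, and then the quadratic part of (2) together with the logarithm already suffices.

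The classification covers autonomous 2-forms that close on lKP alone, as those of [10] do. It does not cover forms whose closure needs further equations, or which involve additional potentials. For singular $B$ we have proved the double zero, but we do not claim that the corner equations force $E=0$. Likewise, Proposition 3 embeds the lGD solutions among the critical points; it does not assert that all critical points arise in this way.

It was suggested in [10] that the unconstrained lKP equation might emerge from infinitely many lGD components. Theorem 4 shows that this cannot happen for an admissible 2-form in one matrix field of fixed size, since a nonzero characteristic always imposes a constraint. The limit of infinitely many components is not treated here.
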